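\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\colo}{\;:\;}

\title{Traces of strongly irreducible subshifts\\ of finite type are sofic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace, or projective subdynamics, of a subshift on a subgroup is the set of restrictions of its points to that subgroup. Schraudner proved that one-dimensional traces of strongly irreducible $\Z^d$-subshifts of finite type are sofic. We settle the remaining cases: the traces on subgroups of every rank are sofic, and so are all symbolic factors of the corresponding subactions. A presentation can be computed from the local rules and the gluing gap. In rank one this makes equality of traces decidable, whereas in rank two it is undecidable whether the trace is a full shift. The proof does not need totally periodic points, whose existence in these subshifts is an open problem for $d \geq 3$. We also treat weaker gluing properties, and free abelian subgroups of other groups.
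\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet. A \emph{subshift of finite type} or \emph{SFT} is a set $X \subset A^{\Z^d}$ specified by finitely many translation-invariant local rules, and a \emph{sofic shift} is a subshift factor of an SFT. Restricting the points of $X$ to a subgroup $H \leq \Z^d$ gives an $H$-subshift $X|H$, called the \emph{trace} or \emph{projective subdynamics} of $X$ on $H$ \cite{JoKaMa07,PaSc15}.

Traces of general SFTs are about as complicated as computability allows. Hochman \cite{Ho09} showed that every effectively closed subshift is a factor of such a trace, and the number of additional dimensions was later reduced to one \cite{AuSa13,DuRoSh10}. Strong structural assumptions remove this behavior. For example, traces of group shifts are again of finite type, and can be computed \cite{BeKa24}.

It is natural to ask how much of the complexity survives under mixing assumptions. The standard strong assumption is \emph{strong irreducibility}: any two valid patterns can be combined, provided that their domains are more than a fixed \emph{gap} apart. For subgroups of rank one the answer is known. Pavlov and Schraudner \cite{PaSc15} proved soficity for $\Z^2$-SFTs with the uniform filling property. Schraudner \cite{Sc15} then showed, for every $d \geq 2$, that the one-dimensional traces of strongly irreducible $\Z^d$-SFTs are exactly the mixing sofic shifts.

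These results leave open the subgroups of rank at least two, starting with a plane in $\Z^3$. There is a specific obstacle. Strongly irreducible $\Z$-subshifts have periodic points \cite{Be88}, so a line can always be surrounded by a periodic pattern that seals it off from the rest of space. Strongly irreducible $\Z^2$-subshifts need not have periodic points \cite{Ho25}. Whether strongly irreducible $\Z^d$-SFTs have them is unknown for $d \geq 3$ (see \cite{Li03,Ho25}). We show that soficity holds regardless.

\begin{theorem}
\label{thm:Main}
Let $X \subset A^{\Z^d}$ be a nonempty strongly irreducible SFT, and let $H \leq \Z^d$ be a nontrivial subgroup. Then
\begin{itemize}
\item the trace $X|H$ is sofic,
\item every $H$-subshift which is a factor of the action of $H$ on $X$ is sofic, and
\item a presentation of $X|H$ can be computed from the local rules of $X$, a gap for $X$, and generators of $H$.
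\end{itemize}
With this input, equality of traces is decidable when $H$ has rank one. For $d = 3$ and $H = \Z^2 \times \{0\}$, it is undecidable whether $X|H = A^H$.
\end{theorem}

Soficity in rank one is Schraudner's result. To our knowledge, the higher rank case and the algorithms in arbitrary dimension are new. We prove soficity more generally for free abelian subgroups of many other groups (Theorem~\ref{thm:Groups}). For coordinate subgroups of $\Z^d$ the uniform filling property is enough, and for coordinate hyperplanes block gluing is enough (Theorem~\ref{thm:Weaker}).

The proof is short. First, the pattern that seals off $H$ need not be periodic: any nonempty sofic family of valid patterns will do (Section~\ref{sec:Sealing}). Second, gluing always gives points with \emph{one} period. Along a neighborhood of $H$, such points are described by an effectively closed subshift with one dimension fewer than $H$. The periodic direction then serves as the additional dimension that the simulation theorem of \cite{AuSa13,DuRoSh10} requires (Section~\ref{sec:Backgrounds}). Thus the theorem that makes general traces complicated is also what shows that these ones are sofic.

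\section{Definitions}

Throughout, $G$ is a group with a fixed finite symmetric generating set, $d(\cdot,\cdot)$ is the left-invariant word metric, and $\ball_r$ is the closed ball of radius $r \in \N = \{0,1,2,\ldots\}$ around the identity $e$. On $\Z^d$ we use the maximum norm.

A \emph{configuration} is an element of $A^D$ with $D \subset G$. It is a \emph{point} if $D = G$, and a \emph{pattern} if $D$ is finite. Restriction is written $x|D$, and $X|D = \{x|D \colo x \in X\}$. The group acts on points by $(gx)_h = x_{g^{-1}h}$, and a \emph{subshift} is a closed invariant subset of $A^G$.

An SFT $X$ is given by a \emph{window size} $w \geq 1$ and a set $\mathcal{P} \subset A^{\ball_w}$ of allowed patterns. A configuration $u \in A^D$ is \emph{locally valid} if the pattern $b \mapsto u_{gb}$ belongs to $\mathcal{P}$ whenever $g\ball_w \subset D$, and $X$ is the set of locally valid points. We call $u$ \emph{globally valid} if $u \in X|D$.

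A \emph{presentation} of a sofic shift is an SFT together with a block map onto that shift. Products, intersections and block map images of sofic shifts are sofic. On $\Z^k$, presentations for them can be computed from presentations of the given shifts.

\begin{definition}
A subshift $X$ \emph{glues along} a pair $(C,D)$ of subsets of $G$ if for all $x,y \in X$ there is $z \in X$ with $z|C = x|C$ and $z|D = y|D$. It is \emph{strongly irreducible with gap $n$} if it glues along every pair with $d(C,D) > n$.
\end{definition}

By compactness, gluing passes to increasing unions of pairs. In particular, it makes no difference whether $C$ and $D$ are required to be finite.

For a subgroup $H \leq G$, write
\[ H_r = H\ball_r = \{g \in G \colo d(H,g) \leq r\}. \]
This is a disjoint union of cosets $Ht$, with $t$ ranging over a finite set $T_r$. We identify $u \in A^{H_r}$ with the point $h \mapsto (u_{ht})_{t \in T_r}$ of $(A^{T_r})^H$. The identification commutes with the action of $H$, so $X|H_r$ becomes an $H$-subshift, the \emph{trace of thickness $r$}. The ordinary trace is the case $r = 0$.

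A $\Z^k$-subshift is \emph{effectively closed} if it can be defined by a recursively enumerable set of forbidden patterns. The following observation is standard.

\begin{lemma}
\label{lem:Effective}
Let $G$ have decidable word problem, and let $X \subset A^G$ be an SFT. Then the patterns that are not globally valid can be enumerated, uniformly in $X$. In particular, if $H \cong \Z^k$, then $X|H_r$ is effectively closed.
\end{lemma}

\begin{proof}
By compactness, a pattern on $D$ fails to be globally valid exactly when it has no locally valid extension to some ball $\ball_m \supset D$. For each $m$ this is a finite check. Again by compactness, a configuration on $H_r$ is globally valid exactly when all its finite subpatterns are.
\end{proof}

For $E \subset B^{\Z^m}$, its \emph{constant extension} is
\[ E^{\uparrow} = \{y \in B^{\Z^{m+1}} \colo \exists x \in E\ \forall v \in \Z^m\ \forall j \in \Z: y_{(v,j)} = x_v\}. \]
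The one deep result needed for soficity is the following simulation theorem.

\begin{theorem}[Aubrun--Sablik \cite{AuSa13}, Durand--Romashchenko--Shen \cite{DuRoSh10}]
\label{thm:Simulation}
Let $m \geq 1$, and let $E \subset B^{\Z^m}$ be effectively closed. Then $E^{\uparrow}$ is sofic. A presentation can be computed from a machine enumerating forbidden patterns for $E$.
\end{theorem}

The theorem is often phrased in terms of traces, but the constructions give the form above: they force all parallel copies of $\Z^m$ to carry the same point of $E$. They are written out for $m = 1$, and \cite{AuSa13} states the result in all dimensions. For traces of rank $k$ we use $m = k-1$, so planar traces need only the case $m = 1$.

\section{Sealing off a subgroup}
\label{sec:Sealing}

In this section, $X \subset A^G$ is an SFT with window size $w$, and $H \leq G$ is any subgroup. Fix $r,n \in \N$, and let
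\[ R = r + n + 2w. \]
We call $H_R \setminus H_{r+n}$ the \emph{collar}.

\begin{definition}
For an $H$-subshift $K \subset A^{H_R}$, let $W(K)$ be the set of pairs $(u,p) \in A^{H_R} \times K$ such that $u$ is locally valid and agrees with $p$ on the collar. Define
\[ \Fill(K) = \{u|H_r \colo (u,p) \in W(K)\}. \]
We refer to the elements of $K$ as \emph{backgrounds}.
\end{definition}

\begin{lemma}
\label{lem:FillSofic}
If $K$ is sofic, then $\Fill(K)$ is sofic. When $G = \Z^d$, a presentation can be computed from one for $K$ and the data $X,H,r,n$.
\end{lemma}

\begin{proof}
The elements $g$ with $g\ball_w \subset H_R$ form an $H$-invariant subset of $H_R$, so they lie in finitely many $H$-orbits. Thus local validity of $u$ is a condition of finite type over $H$. So is agreement on the collar, which also consists of finitely many $H$-orbits. It follows that $W(K)$ is the intersection of an SFT with the sofic shift $A^{H_R} \times K$. Its image $\Fill(K)$ under a block map is sofic.

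In $\Z^d$, integer linear algebra gives a basis of $H$, the coset representatives, and the decomposition of any given element of $H_R$. Hence all these rules can be written down.
\end{proof}

\begin{lemma}
\label{lem:Fill}
Suppose that $X$ glues along $(H_r, G \setminus H_{r+n})$. If $K$ is any nonempty subshift of $X|H_R$, then $\Fill(K) = X|H_r$.
\end{lemma}

\begin{proof}
Let $x \in X$. Choose $p \in K$, and extend it to a point $y \in X$. By assumption, some $z \in X$ agrees with $x$ on $H_r$ and with $y$ outside $H_{r+n}$. Then $(z|H_R, p) \in W(K)$, so $x|H_r \in \Fill(K)$.

Conversely, let $(u,p) \in W(K)$, and again extend $p$ to $y \in X$. Define $z \in A^G$ to be $u$ on $H_R$ and $y$ elsewhere. Since $u$ and $p$ agree on the collar, $z$ agrees with $y$ on all of $G \setminus H_{r+n}$. Consider a ball $g\ball_w$. If it misses $H_{r+n}$, then $z$ equals $y$ on it. Otherwise it is contained in $H_{r+n+2w} = H_R$, and $z$ equals $u$ on it. In both cases we see an allowed pattern. Thus $z \in X$, and $u|H_r = z|H_r \in X|H_r$.
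\end{proof}

We have $d(H_r, G \setminus H_{r+n}) > n$, so the two lemmas give the following criterion.

\begin{proposition}
\label{prop:Criterion}
Suppose that $X$ is strongly irreducible with gap $n$. If $X|H_R$ contains a nonempty sofic subshift, then $X|H_r$ is sofic.
\end{proposition}

\section{Sofic families of backgrounds}
\label{sec:Backgrounds}

We first find points with one period. This is the familiar first half of the argument that strongly irreducible planar SFTs have periodic points (cf.\ \cite{Li03,BoPaSc10}).

\begin{lemma}
\label{lem:Period}
Let $X \subset A^G$ be a nonempty SFT with window size $w$. Let $\phi : G \to \Z$ be a homomorphism with $|\phi(s)| \leq L$ for all generators $s$, and put $S = \phi^{-1}([0,2wL])$. Suppose that $\phi(t) > 2wL$ and that $X$ glues along $(S,tS)$. Then $ty = y$ for some $y \in X$.

In particular, this holds if $X$ is strongly irreducible with gap $n$ and $\phi(t) > (2w+n)L$.
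\end{lemma}

\begin{proof}
Write $m = \phi(t)$. Take $x \in X$, and let $z \in X$ agree with $x$ on $S$ and with $tx$ on $tS$. Define $y \in A^G$ by
\[ y_g = z_{t^{-j}g} \quad \text{when } jm \leq \phi(g) < (j+1)m. \]
Then $ty = y$, and $y$ agrees with $z$ on $\phi^{-1}([0,m))$. If $g \in tS = \phi^{-1}([m,m+2wL])$, then $m \leq \phi(g) < 2m$, so
\[ y_g = z_{t^{-1}g} = x_{t^{-1}g} = (tx)_g = z_g. \]
Hence $y$ agrees with $z$ on $\phi^{-1}([0,m+2wL])$.

The values of $\phi$ on a ball $g\ball_w$ lie in an interval of length $2wL$. Left multiplication by a suitable power of $t$ therefore moves the ball into $\phi^{-1}([0,m+2wL])$. As $ty = y$ and $z \in X$, the pattern of $y$ on that ball is allowed. Thus $y \in X$.

For the last claim, the values of $\phi$ on $S$ and on $tS$ differ by more than $nL$, so $d(S,tS) > n$.
\end{proof}

Next we observe that one period is enough for soficity. Write $e_1,\ldots,e_k$ for the standard basis of $\Z^k$.

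\begin{lemma}
\label{lem:PeriodicSofic}
Let $K \subset B^{\Z^k}$ be effectively closed, and suppose that all its points are fixed by $Ne_k$, where $N \geq 1$. Then $K$ is sofic. If $k \geq 2$, a presentation can be computed from $N$ and a machine enumerating forbidden patterns for $K$.
\end{lemma}

\begin{proof}
If $k = 1$, then $K$ is finite, hence an SFT. Suppose $k \geq 2$. The formula
\[ \iota(y)_v = (y_{(v,0)},\ldots,y_{(v,N-1)}), \qquad v \in \Z^{k-1}, \]
defines a $\Z^{k-1}$-equivariant homeomorphism from the set of points fixed by $Ne_k$ onto $(B^N)^{\Z^{k-1}}$. Let $E = \iota(K)$.

The subshift $E$ is effectively closed. Indeed, to test whether $\iota^{-1}(x)$ contains a given forbidden pattern of $K$, only $N$ offsets in the last coordinate have to be considered. For each offset, occurrence of the pattern is equivalent to occurrence in $x$ of a member of a computable finite list of patterns. By Theorem~\ref{thm:Simulation}, $E^{\uparrow}$ is sofic.

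Let $Q \subset (\Z/N\Z)^{\Z^k}$ be the SFT defined by $q_{v+e_k} = q_v + 1$ and $q_{v+e_i} = q_v$ for $i < k$. Index the components of $B^N$ by $\Z/N\Z$, and define a block map $\pi : E^{\uparrow} \times Q \to B^{\Z^k}$ by letting $\pi(z,q)_v$ be the component of $z_v$ with index $q_v$. If $z$ is the constant extension of $\iota(y)$ and $q_0 = c$, then
\[ \pi(z,q)_{(v,j)} = y_{(v,j+c)} \qquad (v \in \Z^{k-1},\ j \in \Z). \]
As $K$ is shift-invariant, the image of $\pi$ is exactly $K$. All the steps are effective.
\end{proof}

\section{Soficity of traces}

\subsection{Strongly irreducible subshifts}

\begin{theorem}
\label{thm:Groups}
Let $X$ be a nonempty strongly irreducible SFT on a finitely generated group $G$, and let $H \leq G$ be isomorphic to $\Z^k$, $k \geq 1$. Suppose that either
\begin{itemize}
\item $G$ has decidable word problem and some homomorphism $\phi : G \to \Z$ is nonzero on $H$, or
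\item $k = 1$.
\end{itemize}
Then $X|H_r$ is sofic for every $r \in \N$.
\end{theorem}

\begin{proof}
Let $w$ be a window size and $n$ a gap for $X$, and put $R = r+n+2w$. By Proposition~\ref{prop:Criterion}, it is enough to find a nonempty sofic subshift of $X|H_R$.

In the first case, choose a basis $h_1,\ldots,h_k$ of $H$ with $\phi(h_k) > 0$. With $L$ as in Lemma~\ref{lem:Period}, let $N = (2w+n)L+1$, and define
\[ K = \{p \in X|H_R \colo h_k^N p = p\}. \]
This set is closed, and it is $H$-invariant because $H$ is abelian. It is nonempty by Lemma~\ref{lem:Period} applied to $t = h_k^N$. It is effectively closed by Lemma~\ref{lem:Effective}, since the periodicity requirement is a local rule. By Lemma~\ref{lem:PeriodicSofic} it is sofic.

In the second case, let $H = \langle h \rangle$. Only finitely many integers $j$ satisfy $d(T_R, h^jT_R) \leq n$. Since the metric is left-invariant, it follows that $X|H_R$ is strongly irreducible as a $\Z$-subshift. Every nonempty strongly irreducible $\Z$-subshift has a periodic point, by a theorem of Bertrand \cite{Be88} and Weiss (see \cite{CeCo12}). The orbit of that point is the required sofic subshift.
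\end{proof}

Every nontrivial subgroup of $\Z^d$ falls under the first case, with $\phi$ a coordinate projection. This proves the first item of Theorem~\ref{thm:Main}. The second is the following conjugacy-invariant form of it.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:Groups}, the image of every continuous $H$-equivariant map $\pi : X \to B^H$, with $B$ finite, is sofic. In particular, the trace on $H$ of any subshift factor of $X$ is sofic.
\end{corollary}

\begin{proof}
By continuity, $\pi(x)_e$ is determined by $x|\ball_r$ for some $r$. By equivariance, $\pi(x)_h$ is determined in the same way by $x|h\ball_r$. Thus $\pi(X)$ is a block map image of $X|H_r$.
\end{proof}

\subsection{Weaker gluing properties}

A \emph{box} in $\Z^d$ is a product of finite intervals. A subshift has the \emph{uniform filling property} \cite{RoSa01} if for some $n$ it glues along $(C, \Z^d \setminus (C+\ball_n))$ for every box $C$. It is \emph{block gluing} \cite{BoPaSc10} if for some $n$ it glues along every pair of boxes at distance greater than $n$. The first property implies the second with the same $n$. A \emph{coordinate subgroup} is one generated by a nonempty set of standard basis vectors.

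\begin{theorem}
\label{thm:Weaker}
Let $X \subset A^{\Z^d}$ be a nonempty SFT and $H$ a coordinate subgroup. Suppose that $X$ has the uniform filling property, or that $X$ is block gluing and $H$ has rank $d-1$. Then $X|H_r$ is sofic for every $r \in \N$.
\end{theorem}

\begin{proof}
The first case of Theorem~\ref{thm:Groups} uses strong irreducibility only to verify the gluing hypotheses of Lemmas~\ref{lem:Period} and~\ref{lem:Fill}. We check these directly.

Choose $e_i \in H$, and take $\phi(v) = v_i$, $L = 1$ and $t = (2w+n+1)e_i$. The slabs $S$ and $t+S$ are increasing unions of boxes, and their distance is greater than $n$. So block gluing suffices for Lemma~\ref{lem:Period}.

For Lemma~\ref{lem:Fill}, suppose first that $X$ has the uniform filling property. The set $H_r$ is an increasing union of boxes $C$, each with $C + \ball_n \subset H_{r+n}$. Thus $X$ glues along $(H_r, \Z^d \setminus H_{r+n})$.

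Suppose next that $X$ is block gluing and, say, $H = \{v \colo v_d = 0\}$. Then $X$ glues along opposite coordinate half-spaces at distance greater than $n$. Given $x,y \in X$, glue $x$ on $\{v_d \leq r\}$ to $y$ on $\{v_d > r+n\}$. Then glue the result on $\{v_d \geq -r\}$ to $y$ on $\{v_d < -r-n\}$. The final point agrees with $x$ on $H_r$ and with $y$ outside $H_{r+n}$.
\end{proof}

\section{Decidability results}

In this section $G = \Z^d$. The input consists of an SFT $X$, a number $n$, generators of a nontrivial subgroup $H$, and a thickness $r$. We are promised that $X$ is nonempty and strongly irreducible with gap $n$.

\begin{theorem}
\label{thm:Compute}
There is an algorithm that computes a presentation of $X|H_r$ from this input.
\end{theorem}

\begin{proof}
Compute a basis $h_1,\ldots,h_k$ of $H$, and let $\phi$ be plus or minus a coordinate projection, chosen so that $\phi(h_k) > 0$. Let $R$, $N$ and $K$ be as in the first case of Theorem~\ref{thm:Groups}. Lemma~\ref{lem:Effective} gives a machine enumerating forbidden patterns for $K$. If $k \geq 2$, then Lemmas~\ref{lem:PeriodicSofic} and~\ref{lem:FillSofic} turn it into a presentation of $\Fill(K)$, which equals $X|H_r$ by Lemma~\ref{lem:Fill}.

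Let $k = 1$. Now $K$ is finite, but we have no evident way of recognizing its elements. We avoid the need to do so. List the finitely many configurations $p \in A^{H_R}$ fixed by $Nh_1$, and call them \emph{candidates}. For each candidate, compute a presentation of $Y_p = \Fill(O_p)$, where $O_p$ is the finite $H$-orbit of $p$. At least one candidate is globally valid, by Lemma~\ref{lem:Period}. Every globally valid candidate has $Y_p = X|H_r$, by Lemma~\ref{lem:Fill}.

Run the enumeration of Lemma~\ref{lem:Effective}, and discard a candidate as soon as one of its finite subpatterns is listed. Stop when the shifts $Y_p$ of all remaining candidates are equal, and output this common shift. The stopping condition can be tested, since equality of sofic $\Z$-shifts is decidable \cite{LiMa21}.

Every candidate that is not globally valid would eventually be discarded, so the procedure stops. A globally valid candidate is never discarded, so the output is $X|H_r$.
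\end{proof}

The usual algorithms for sofic $\Z$-shifts \cite{LiMa21} now apply.

\begin{corollary}
For subgroups of rank one, inclusion and equality of traces are decidable. It is also decidable whether the trace is of finite type, and whether a given $H$-periodic configuration on $H_r$ extends to a point of $X$.
\end{corollary}

In rank two the presentations are still computable, but they can no longer be compared.

\begin{proposition}
Let $H = \Z^2 \times \{0\}$. Given a nonempty strongly irreducible SFT $X \subset A^{\Z^3}$ together with a gap, it is undecidable whether $X|H = A^H$.
\end{proposition}

\begin{proof}
Kari \cite{Ka94} proved that surjectivity of two-dimensional cellular automata is undecidable. Let $f : B^{\Z^2} \to B^{\Z^2}$ be a cellular automaton with radius $\rho \geq 1$. Let $A = B \sqcup \hat B$, where $\hat B = \{\hat b \colo b \in B\}$ is a marked copy of $B$. Define $X$ by a single rule. If $x_{(v,j)} = \hat b$, then the cells $(v+u,j+1)$ with $\|u\|_\infty \leq \rho$ must be unmarked, and the local rule of $f$ must map their contents to $b$. Call these cells the \emph{witnesses} of $(v,j)$. Note that $B^{\Z^3} \subset X$.

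We claim that $X$ is strongly irreducible with gap $2\rho$. Let $x,y \in X$ and $d(C,D) > 2\rho$. Enlarge $C$ to $C'$ by adding the witnesses of the cells of $C$ that are marked in $x$, and enlarge $D$ to $D'$ in the same way using $y$. The sets $C'$ and $D'$ are disjoint. Let $z$ be $x$ on $C'$, $y$ on $D'$, and a fixed unmarked symbol elsewhere. Witnesses are unmarked, so every marked cell of $z$ lies in $C \cup D$ and has kept its witnesses. Hence $z \in X$.

If $X|H = A^H$, then extending the completely marked configurations shows that $f$ is surjective. Conversely, suppose that $f$ is surjective, and let $c \in A^H$. Erase the marks from $c$, and place an $f$-preimage of the result in the plane $\Z^2 \times \{1\}$. Keep $c$ on $H$, and fill all other planes with unmarked symbols. This gives a point of $X$ extending $c$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

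\section{Discussion and future work}

\subsection{Periodic points}

We have not settled whether strongly irreducible $\Z^d$-SFTs have totally periodic points when $d \geq 3$. If $X$ has such a point, the restrictions of its translates can serve as the backgrounds in Proposition~\ref{prop:Criterion}, and Theorem~\ref{thm:Simulation} is not needed for soficity. A non-sofic trace would therefore have been a way of showing that some strongly irreducible SFT has no periodic points. Theorem~\ref{thm:Main} shows that no example can be found in this way.

\subsection{Which sofic shifts occur}

In rank one, Schraudner's theorem has a converse part: every mixing sofic shift is realized. We do not have one in higher rank. A trace of a nonempty strongly irreducible $\Z^d$-SFT is strongly irreducible, all its own traces are sofic, and by Lemma~\ref{lem:Period} it has points with a period in any prescribed rational direction. We do not know whether these conditions are sufficient, even up to factors.

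\subsection{Other groups}

The homomorphism $\phi$ in Theorem~\ref{thm:Groups} is used only to produce one period. We do not know whether it can be dispensed with when $k \geq 2$. A first case to consider is a central subgroup $\Z^2$ contained in the commutator subgroup of a nilpotent group.

\end{document}
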